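\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\cL{{\mathcal L}}
\def\cD{{\mathcal D}}
\def\sla#1{\langle #1\rangle}

\title{A Note on Vassiliev invariants of positive Hopf baskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Baader showed that the Vassiliev invariants of order at most
$n$ of any knot are shared by a quasipositive knot, and left the strongly
quasipositive case open. We prove that the Vassiliev invariants of order at
most $n$ of any oriented link are shared by infinitely many hyperbolic,
fibered, strongly quasipositive links. These links bound positive Hopf baskets,
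and their braid index can be prescribed above a threshold that depends only on
$n$ and the number of components. We also show that the optimal number of
strands in Baader's theorem is $n+1$.
\end{abstract}

\maketitle

An element of the braid group $B_m$ is \emph{strongly quasipositive} if it is a
product of the band generators
$$a_{ij}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,
(\sigma_i\cdots\sigma_{j-2})^{-1},\qquad 1\leqslant i<j\leqslant m,$$
and \emph{quasipositive} if arbitrary conjugates of the $\sigma_i$ are allowed
as factors. The same words are used for the closures of such braids. A
\emph{positive Hopf basket} is a surface obtained from a disc by plumbing
positive Hopf bands along arcs that all lie in this disc. By work of L.~Rudolph
(\cite{Ru3}) and I.~Banfield (\cite{Ban}), a link bounds a positive Hopf basket
if and only if it is the closure of a braid $w\,\sigma_1\cdots\sigma_{m-1}$
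with $w\in B_m$ strongly quasipositive. These links, also called
$\mathcal T$-positive, form a proper subclass of the fibered strongly
quasipositive links (see \cite{BT}). We shall see that Vassiliev invariants of
bounded order are unrestricted even on this small class. The result is stated
in terms of the $C_{n+1}$-equivalence of M.~Goussarov and K.~Habiro, which
preserves all Vassiliev invariants of order at most $n$, with values in any
abelian group.

\begin{theorem}\label{main} For all $n,\mu\geqslant1$ there is a number
$m_0=m_0(n,\mu)$ with the following property. For every oriented link $L$ with
$\mu$ components and every $m\geqslant m_0$, there are infinitely many links
$Q$ such that
\begin{enumerate}
\item[(i)] $Q$ is $C_{n+1}$-equivalent to $L$;
\item[(ii)] $Q$ bounds a positive Hopf basket, and hence is fibered and
strongly quasipositive;
\item[(iii)] $Q$ is hyperbolic and has braid index $m$.
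\end{enumerate}
\end{theorem}

The closest earlier result is due to S.~Baader (\cite{Ba}). Answering a
question of A.~Stoimenow (\cite{St}), he found for every knot a quasipositive
knot with the same Vassiliev invariants up to order $n$, and he raised the
question whether a strongly quasipositive one exists. We know of no earlier
answer. Strongly quasipositive links are known to realize all Seifert forms
(Rudolph, \cite{Ru1}) and all topological concordance classes (M.~Borodzik and
P.~Feller, \cite{BF}). Both constructions tie knots into the bands of a Seifert
surface. They produce satellites, and control neither fiberedness nor the
number of strands. We derive theorem~\ref{main} from a statement about braids,
in which the freedom to choose $\beta$ is essential.

\begin{theorem}\label{braid} For all $n,\mu\geqslant1$ there is a number $m_0$
with the following property. For every oriented link $L$ with $\mu$ components,
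every $m\geqslant m_0$ and every $\beta\in B_m$, there is a strongly
quasipositive braid $w\in B_m$ such that the closure of $w\beta$ is
$C_{n+1}$-equivalent to $L$.
\end{theorem}

In Baader's original setting, we obtain the exact number of strands.

\begin{theorem}\label{sharp} Every knot is $C_{n+1}$-equivalent to the closure
of a quasipositive braid with $n+1$ strands. For every $n\geqslant2$, there is
a knot whose Vassiliev invariants of order at most $n$ are not those of any
closed braid with fewer strands, quasipositive or not.
\end{theorem}

As in \cite{O} and \cite{Ba}, we adjust the invariants one order at a time.
Following T.~Stanford (\cite{Sta}), we do this with commutators of pure braids,
and we use that Vassiliev invariants are polynomial under twisting (compare
\cite{Tr}). The main point is a balance of sizes. A commutator of length $t$
can change the invariants of order $d$ by about $t^d$, and $t$ full twists make
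it strongly quasipositive. But the twists themselves change these invariants by
about $t^d$. We cancel almost all of their effect on additional strands, using
a strongly quasipositive link with negative linking number.

Let $P_m$ be the pure braid group and $\gamma_1P_m=P_m,\gamma_2P_m,\ldots$ its
lower central series, where $[x,y]=xyx^{-1}y^{-1}$. Braids are read from top to
bottom, and $B_r\subset B_m$ uses the first $r$ strands. The group $P_m$ is
generated by the braids $A_{ij}=A_{ji}=a_{ij}^2$, and $|g|$ denotes word length
in these generators. The full twist $\Delta_m^2$ is central, and it is the
product of all the $A_{ij}$, $i<j$, in a suitable order. Hence
$A_{ij}^{-1}\Delta_m^2$ is the product of the remaining ones, and
\begin{equation}\label{absorb}
g\Delta_m^{2N}\text{ is strongly quasipositive if $g\in P_m$ and }
|g|\leqslant N.
\end{equation}

We work with string links with $\mu$ components, multiplied by stacking. Let
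$J_d$ be the span of the resolutions of singular string links with $d$ double
points, so that an invariant has order at most $d$ if it vanishes on $J_{d+1}$.
The relation of $C_d$-equivalence is generated by surgeries along simple tree
claspers of degree $d$. Such a clasper has $d+1$ leaves, each meeting the
string link once. Its \emph{shape} records the abstract tree, the component met
by each leaf, and the order of the leaves along each component. There are
finitely many shapes of each degree. We use the following facts. The first four
belong to the clasper calculus of Goussarov and Habiro (\cite{Go}; \cite{Ha},
sections 3--6; see also \cite{Du}). The last is due to G.~Massuyeau (\cite{Ma};
see \cite{Du} for this formulation and a second proof).

\begin{enumerate}
\item[(F1)] The difference of two $C_d$-equivalent string links lies in $J_d$.
Any two string links with $\mu$ components are $C_1$-equivalent, and any two
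knots are $C_2$-equivalent.

\item[(F2)] The $C_{d+1}$-classes of string links form a group. The classes of
$C_d$-trivial string links form a finitely generated central subgroup
$\cL_d(\mu)$. Braids in $\gamma_dP_\mu$ are $C_d$-trivial.

\item[(F3)] Two $C_d$-equivalent string links differ by surgery along a
disjoint union of simple tree claspers of degree $d$. Such a surgery multiplies
the $C_{d+1}$-class by the product of the factors that the individual claspers
would contribute on their own. For a clasper of shape $\tau$ on any string
link, this factor is $[\tau]^{\pm1}$, where $[\tau]\in\cL_d(\mu)$ depends only
on $\tau$. In particular, the $[\tau]$ generate $\cL_d(\mu)$.

\item[(F4)] Suppose that the leaves of $\tau$ lie on distinct strands
$i_0,\ldots,i_d$. Then $[\tau]^{\pm1}$ is the class of the iterated commutator
of $A_{i_0i_1},\ldots,A_{i_0i_d}$ whose bracketing is given by $\tau$, rooted
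at $i_0$.

\item[(F5)] An element of $\cL_d(\mu)$ has finite order if no rational
invariant of order at most $d$ distinguishes it from the trivial string link.
\end{enumerate}

\begin{proof}[Proof of theorem~\ref{braid}]
Put $r=\mu(n+1)$. We call a braid $b\in B_m$, $m\geqslant r$, \emph{adapted} if
its permutation has exactly $\mu$ cycles, and if for $c=1,\ldots,\mu$ the
$c$-th cycle, read from $c$, contains $c,c+\mu,\ldots,c+n\mu$ in this order,
possibly with numbers larger than $r$ interspersed. Closing the last $m-\mu$
strands of an adapted braid gives a string link $\sla b$ with $\mu$ components,
whose closure is the closure of $b$. If $b$ is adapted and $p$ is pure, then
$pb$ is adapted.

In the first step, we estimate the length of a braid that corrects an error of
order $d$.

\begin{claim}\label{correct} There are a constant $\alpha>0$ and, for
$1\leqslant d\leqslant n$, finite sets $V_d$ of rational string link invariants
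of order at most $d$, all depending only on $n$ and $\mu$, with the following
property. Let $b$ be adapted, let $S$ be $C_d$-equivalent to $\sla b$, and let
$t\geqslant1$ satisfy
$$|v(S)-v\sla b|\leqslant t^d\quad\text{for all }v\in V_d.$$
Then there is $h\in\gamma_dP_r$ with $|h|\leqslant\alpha t$ such that
$\sla{hb}$ is $C_{d+1}$-equivalent to $S$.
\end{claim}

Let $v$ have order at most $d$, let $Y$ be $C_d$-trivial, and let $S'$ be any
string link. By (F1), we have $(Y-1)(S'-1)\in J_dJ_1\subset J_{d+1}$, that is,
$$v(YS')-v(S')=v(Y)-v(1).$$
So $\bar v(Y)=v(Y)-v(1)$ is a homomorphism on $\cL_d(\mu)$, and its value on
the class $x=S\sla b^{-1}\in\cL_d(\mu)$ is $v(S)-v\sla b$. By (F2) and (F5), we
can choose a finite set $V_d$ such that the map
$(\bar v)_{v\in V_d}\colon\cL_d(\mu)\to\Q^{V_d}$ has finite kernel. Its image
is finitely generated, hence discrete. Therefore
$$x=\prod_\tau[\tau]^{k_\tau}\quad\text{with}\quad
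|k_\tau|\leqslant\alpha_1t^d,$$
where $\alpha_1$ depends only on $n$ and $\mu$.

Now insert a $C_d$-trivial string link $U$ with $r$ components on top of $b$.
By (F3), the rule $U\mapsto\sla{Ub}\sla b^{-1}$ defines a homomorphism
$\cL_d(r)\to\cL_d(\mu)$. By (F2), it induces a homomorphism
$$\theta\colon\gamma_dP_r/\gamma_{d+1}P_r\longrightarrow\cL_d(\mu).$$
Given a shape $\tau$ of degree $d$ on $\mu$ components, move its $j$-th leaf on
the $c$-th component to the strand $c+(j-1)\mu$. This is possible because
$\tau$ has at most $n+1$ leaves. We get a shape on $r$ strands with leaves on
distinct strands. Let $h_\tau\in\gamma_dP_r$ be the corresponding commutator
from (F4). Since $b$ is adapted, a clasper of the new shape on top of $b$ has
shape $\tau$ as a clasper on $\sla b$. Thus $\theta(h_\tau)=[\tau]^{\pm1}$, and
$x=\theta\bigl(\prod_\tau h_\tau^{\pm k_\tau}\bigr)$ for suitable signs.

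It remains to shorten this product, by the usual distortion estimate for
nilpotent groups. If we raise the $d$ entries of $h_\tau$ to the powers
$y_1,\ldots,y_d$, we obtain a braid of length at most $4^d\max|y_i|$ that is
congruent to $h_\tau^{y_1\cdots y_d}$ modulo $\gamma_{d+1}P_r$. Let $q$ be the
least positive integer with $q^d>\alpha_1t^d$. Expanding $|k_\tau|$ in base
$q$, we can write $\pm k_\tau$ as a sum of $d$ products $y_1\cdots y_d$ with
all $|y_i|\leqslant q$. So $h_\tau^{\pm k_\tau}$ is congruent to a braid of
length at most $d\,4^dq$. As $q\leqslant(\alpha_1^{1/d}+1)t$ and there are
finitely many shapes, claim~\ref{correct} follows.

\medskip
In the second step, we construct braids that begin with many full twists on $r$
strands and yet have small invariants.

\begin{claim}\label{cancel} There is a constant $\alpha'>0$, depending only on
$n$ and $\mu$, such that for every $\eta>0$ there is a number $m_0$ with the
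following property. For every $m\geqslant m_0$ and $\beta\in B_m$, there are
arbitrarily large integers $N$ and strongly quasipositive braids $w_N\in B_m$
such that $b_N=\Delta_r^{2N}w_N\beta$ is adapted and
$$|v\sla{gb_N}|\leqslant\Bigl(\eta+\alpha'\frac{|g|}{N}\Bigr)N^d$$
for all $1\leqslant d\leqslant n$, all $v\in V_d$ and all $g\in P_r$ with
$|g|\leqslant N$.
\end{claim}

We start from the braid
$$\xi=a_{13}\,a_{24}\,a_{35}\,a_{14}\,a_{25}\in B_5,$$
whose closure bounds one of Rudolph's quasipositive annuli (\cite{Ru2}). Its
permutation is $(1\,2)(3\,4\,5)$. Colour the first two strands $\circ$ and the
other three $\bullet$. The five factors change the sequence of colours as
follows:
$$\def\o{{\circ}}\def\x{{\bullet}}
\o\o\x\x\x\;\xrightarrow{\,0\,}\;\x\o\o\x\x\;\xrightarrow{\,0\,}\;
\x\x\o\o\x\;\xrightarrow{\,0\,}\;\x\x\x\o\o\;\xrightarrow{-1}\;
\o\x\x\x\o\;\xrightarrow{-1}\;\o\o\x\x\x.$$
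Above each arrow is the signed number of crossings between strands of different
colours. Thus $\xi^6$ is pure, and the linking numbers between its strands of
different colours add up to $-6$.

For each pair $1\leqslant i<j\leqslant r$, take a copy of $\xi^6$, and give its
first two strands the colour $i$ and its other strands the colour $j$. Placing
these copies side by side, we obtain a strongly quasipositive pure braid $X$
with $5\binom r2$ strands. For any two distinct colours, the linking numbers
between the strands of one colour and those of the other add up to $-6$.

Let $s\geqslant1$ be an integer, to be chosen below, and let
$m\geqslant m_0=r+5s\binom r2$. Let $X_1,\ldots,X_s\in P_m$ be copies of $X$ on
disjoint blocks of strands to the right of the first $r$ strands. For each
colour $i$, make a list of strands: first the strand $i$, then the strands of
colour $i$ in $X_1$ from left to right, then those in $X_2$, and so on. Append
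the $m-m_0$ unused strands to the first list. Let $\pi$ be the permutation
whose $c$-th cycle is the concatenation of the lists $c,c+\mu,\ldots,c+n\mu$.
Choose a positive braid $w_0$ such that $\beta'=w_0\beta$ has permutation
$\pi$. For multiples $N$ of $6s$, put
$$w_N=X_1^{N/6s}\cdots X_s^{N/6s}\,w_0.$$
Then $w_N$ is strongly quasipositive and $b_N$ is adapted.

The growth of $v\sla{b_N}$ will be described by chord diagrams. Let $\cD$ be
the real algebra of chord diagrams on $r$ oriented intervals, multiplied by
stacking, in which a diagram is set to zero if it has more than $n$ chords or a
chord with adjacent endpoints. This algebra has finite dimension. Write
$t_{ij}$ for a single chord between the intervals $i$ and $j$, and put
$\Omega=\sum_{i<j}t_{ij}$. Let $\ell_{ab}(p)$ denote the linking numbers of a
pure braid $p$. Expand
$$\frac1{j!}\Bigl(\sum_{a<b}\ell_{ab}(X)\,t_{ab}\Bigr)^j$$
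as a combination of chord diagrams on the strands of $X$, and join the strands
of each colour end to end, taking them from left to right. This defines
$\phi_j\in\cD$. We have $\phi_0=1$. A single chord between strands of the same
colour becomes zero in $\cD$, so $\phi_1=-6\Omega$. Consequently
\begin{equation}\label{limit}
E_s:=\exp(\Omega)\Bigl(\sum_{j=0}^n\frac{\phi_j}{(6s)^j}\Bigr)^s
=\exp(\Omega)\Bigl(1-\frac{\Omega}{s}+O(s^{-2})\Bigr)^s\longrightarrow1
\quad\text{as }s\to\infty.
\end{equation}

Each $v\in V_d$ defines a linear form $W_v$ on $\cD$. Given a diagram with $d$
chords, join the intervals $c,c+\mu,\ldots,c+n\mu$ for each $c$, and evaluate
$v$ on any singular string link with the resulting chord diagram. This gives
zero if some chord has adjacent endpoints, since that chord can be realized by
a kink. On diagrams with any other number of chords, put $W_v=0$. Note that
$W_v$ and $E_s$ do not depend on $m$ or $\beta$.

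Extend $p\mapsto v\sla{p\beta'}$ linearly to the group ring $\R P_m$, and let
$I$ be the augmentation ideal. The element $A_{ij}-1$ is the resolution of a
singular pure braid with one double point, between the strands $i$ and $j$.
Hence the extension vanishes on $I^{d+1}$. For $p\in P_m$ and $k\geqslant0$, we
have
$$p^k=\sum_{j}\binom kj(p-1)^j,\qquad
p-1\equiv\lambda(p):=\sum_{a<b}\ell_{ab}(p)(A_{ab}-1)\pmod{I^2}.$$
Consider a monomial $u=(A_{i_1j_1}-1)\cdots(A_{i_ej_e}-1)$ of degree
$0\leqslant e\leqslant d$ with all indices at most $r$, and put
$t_u=t_{i_1j_1}\cdots t_{i_ej_e}$. By these formulas, $v\sla{ub_N}$ is a
polynomial in $N$ of degree at most $d-e$, and the coefficient of $N^{d-e}$ is
$$\sum_{k_0+\cdots+k_s=d-e}
\frac{v\bigl\langle u\,\lambda(\Delta_r^2)^{k_0}\lambda(X_1)^{k_1}\cdots
\lambda(X_s)^{k_s}\beta'\bigr\rangle}
{k_0!\cdots k_s!\;(6s)^{k_1+\cdots+k_s}}.$$
Here $v$ is evaluated on string links with $d$ double points, so only their
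chord diagrams matter. All linking numbers of $\Delta_r^2$ between the first
$r$ strands equal one. Moreover, each list runs first through one of these
strands, then through strands of $X_1$, then through strands of $X_2$, and so
on. Therefore the term indexed by $k_0,\ldots,k_s$ is
$(6s)^{-k_1-\cdots-k_s}\,W_v\bigl(t_u\frac{\Omega^{k_0}}{k_0!}\phi_{k_1}\cdots
\phi_{k_s}\bigr)$, and
\begin{equation}\label{leading}
\lim_{N\to\infty}N^{e-d}\,v\sla{ub_N}=W_v(t_uE_s).
\end{equation}

By \eqref{limit}, there is a constant $\alpha'$ such that
$|W_v(t_uE_s)|<\alpha'/n$ for all $s$ and all of the finitely many $v$ and $u$.
Since $W_v(1)=0$, we can then choose $s$ such that $|W_v(E_s)|<\eta$ for all
$v$. This fixes $m_0$. By \eqref{leading}, all sufficiently large multiples $N$
of $6s$ satisfy
$$|v\sla{b_N}|\leqslant\eta N^d,\qquad
|v\sla{ub_N}|\leqslant\frac{\alpha'}{n}N^{d-e}\quad(1\leqslant e\leqslant d).$$
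Finally, write $g\in P_r$ as a word of length $|g|$ and substitute
$$A_{ij}=1+(A_{ij}-1),\qquad
A_{ij}^{-1}\equiv\sum_{k=0}^d(-1)^k(A_{ij}-1)^k\pmod{I^{d+1}}.$$
Modulo $I^{d+1}$, this expresses $g-1$ as a combination of monomials $u$ of
degrees $1,\ldots,d$. In degree $e$, the absolute values of the coefficients
add up to at most $\binom{|g|+e-1}{e}\leqslant|g|^e$. For $|g|\leqslant N$, we
obtain
$$|v\sla{gb_N}|\leqslant\eta N^d+\frac{\alpha'}{n}\sum_{e=1}^d|g|^eN^{d-e}
\leqslant\Bigl(\eta+\alpha'\frac{|g|}{N}\Bigr)N^d,$$
which proves claim~\ref{cancel}.

\medskip
In the third step, we combine the two claims. Put $\varepsilon_n=1$, and choose
positive numbers $\varepsilon_{n-1},\ldots,\varepsilon_0$ successively such
that
$$\varepsilon_{d-1}\leqslant\frac{\varepsilon_d}{2},\qquad
\alpha\bigl((\alpha'+2)\varepsilon_{d-1}\bigr)^{1/d}\leqslant
\frac{\varepsilon_d}{2}.$$
Let $m_0$ be given by claim~\ref{cancel} for $\eta=\varepsilon_0$. It depends
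only on $n$ and $\mu$. Given $L$, $m$ and $\beta$, choose a string link $S$
with closure $L$. Take $b_N$ from claim~\ref{cancel}, with $N$ so large that
$\varepsilon_0N\geqslant1$ and $\varepsilon_0N\geqslant|v(S)|$ for all
$v\in V_1\cup\cdots\cup V_n$.

We construct $g_0,\ldots,g_n\in P_r$ such that $|g_d|\leqslant\varepsilon_dN$
and $\sla{g_db_N}$ is $C_{d+1}$-equivalent to $S$. By (F1), we can take
$g_0=1$. Given $g_{d-1}$, claim~\ref{cancel} shows that
$$|v(S)-v\sla{g_{d-1}b_N}|\leqslant
\varepsilon_0N+(\varepsilon_0+\alpha'\varepsilon_{d-1})N^d\leqslant
(\alpha'+2)\varepsilon_{d-1}N^d$$
for all $v\in V_d$. Apply claim~\ref{correct} to $g_{d-1}b_N$ with
$t=((\alpha'+2)\varepsilon_{d-1})^{1/d}N\geqslant1$. It provides a braid $h$
with $|h|\leqslant\varepsilon_dN/2$, and $g_d=hg_{d-1}$ is as required.

In the end, $|g_n|\leqslant N$. By \eqref{absorb}, the braid
$w=g_n\Delta_r^{2N}w_N$ is strongly quasipositive, and the closure of
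$w\beta=g_nb_N$ is $C_{n+1}$-equivalent to $L$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
Take $m_0\geqslant5$ as in theorem~\ref{braid}, and let $m\geqslant m_0$. We
first show that there is a finite set $F\subset\gamma_{n+1}P_m$ such that, for
every $b\in B_m$, one of the braids $fb$ with $f\in F$ is pseudo-Anosov. This
is a variant of a result of M.~Cumplido and B.~Wiest (\cite{CW}), and we prove
it by a standard argument of hyperbolic geometry.

The group $B_m$ acts on the curve graph of the disc with $m$ punctures. This
graph is Gromov hyperbolic, pseudo-Anosov braids act loxodromically, and all
other braids have bounded orbits (\cite{MM}). We write $\rho$ for its metric
and fix $\kappa$ such that the Gromov products satisfy
$$(x\cdot z)_p\geqslant\min\{(x\cdot y)_p,(y\cdot z)_p\}-\kappa.$$
The subgroup $\gamma_{n+1}P_m$ is normal and infinite modulo the centre, so it
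contains a pseudo-Anosov braid (\cite{Iv}, chapter~7). Taking conjugates, we
find three such braids $f_1,f_2,f_3\in\gamma_{n+1}P_m$ with six distinct fixed
points at infinity. Fix a vertex $o$. After passing to high powers, there is a
constant $c$ such that
$$(f_io\cdot f_jo)_o\leqslant c,\qquad
(f_i^{-1}o\cdot f_j^{-1}o)_o\leqslant c,\qquad
\rho(o,f_io)\geqslant R:=2c+4\kappa+1$$
for $i\neq j$. Choose $h\in\gamma_{n+1}P_m$ with $\rho(o,ho)\geqslant2R$, and
let $F$ consist of the braids $f_i$ and $f_ih$.

Given $b$, one of the braids $b$ and $hb$ moves $o$ by at least $R$. Call it
$b'$. Each of the inequalities
$$(f_io\cdot b'^{-1}o)_o\leqslant c+\kappa,\qquad
(f_i^{-1}o\cdot b'o)_o\leqslant c+\kappa$$
fails for at most one index, so both hold for some $i$. Let
$x_0,x_1,x_2,\ldots$ be the sequence
$o,\ f_io,\ f_ib'o,\ f_ib'f_io,\ \ldots$. Then
$\rho(x_{k-1},x_k)\geqslant R$ and
$(x_{k-1}\cdot x_{k+1})_{x_k}\leqslant c+\kappa$. It follows by induction that
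$(x_0\cdot x_{k+1})_{x_k}\leqslant c+2\kappa$. Indeed, the previous case gives
$(x_0\cdot x_{k-1})_{x_k}\geqslant R-c-2\kappa>c+2\kappa$, and the inequality
defining $\kappa$ does the rest. Hence
$\rho(x_0,x_{k+1})\geqslant\rho(x_0,x_k)+1$. So $f_ib'$ has an unbounded orbit
and is pseudo-Anosov, as required.

Now let $l$ be the maximal length of an element of $F$, and let $k\geqslant m$.
Apply theorem~\ref{braid} to $\beta=\Delta_m^{2(k+l)}$, and choose $f\in F$
such that $fw\beta$ is pseudo-Anosov. Let $Q$ be the closure of this braid. By
(F2), it is $C_{n+1}$-equivalent to $L$. By \eqref{absorb}, we have
$$fw\beta=w'\Delta_m^{2k}=w'(\sigma_1\cdots\sigma_{m-1})^{km},$$
where $w'=f\Delta_m^{2l}w$ is strongly quasipositive. Hence $Q$ bounds a
positive Hopf basket.

Quasipositive braids have non-negative fractional Dehn twist coefficient, and
each full twist raises the coefficient by one. So the coefficient of
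$w'\Delta_m^{2k}$ is at least $k\geqslant m$. By a theorem of T.~Ito and
K.~Kawamuro (\cite{IK}, section~8), a pseudo-Anosov braid with coefficient
larger than one has hyperbolic closure. By a theorem of P.~Feller and
D.~Hubbard (\cite{FH}), a braid in $B_m$ with coefficient larger than $m-1$
realizes the braid index of its closure. This proves (iii). Finally, by
Bennequin's inequality, every Seifert surface of $Q$ has Euler characteristic
at most $m-km(m-1)$. As $k$ grows, we therefore obtain infinitely many
links~$Q$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{sharp}]
Let $K$ be a knot, and take $\mu=1$ and $m=r=n+1$. The braid
$b=\Delta_m^{2q}\,\sigma_n\cdots\sigma_1$ with $q=\binom m2$ is adapted, and
its closure is $C_2$-equivalent to $K$ by (F1). Applying claim~\ref{correct}
for $d=2,\ldots,n$, we find $g\in\gamma_2P_m$ such that the closure of $gb$ is
$C_{n+1}$-equivalent to $K$.

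By a standard argument (see \cite{Se}), for each $d\geqslant2$ there are
$x_{ij}\in P_m$ with
$$g\equiv\prod_{i<j}[x_{ij},A_{ij}]\pmod{\gamma_dP_m}.$$
Indeed, for $d=2$ we can take $x_{ij}=1$. In general, the error modulo
$\gamma_{d+1}P_m$ is central and has the form $\prod[y_{ij},A_{ij}]$ with
$y_{ij}\in\gamma_{d-1}P_m$. Since $[xy,A]=x[y,A]x^{-1}[x,A]$, it disappears
when $x_{ij}$ is replaced by $x_{ij}y_{ij}$. Taking $d=n+1$ and using (F2), we
may replace $gb$ by
$$\prod_{i<j}\Bigl((x_{ij}A_{ij}x_{ij}^{-1})(A_{ij}^{-1}\Delta_m^2)\Bigr)
\,\sigma_n\cdots\sigma_1.$$
This braid is quasipositive by \eqref{absorb}.

For the second statement, let $P(a,z)$ be the HOMFLYPT polynomial of a knot,
and write $P(a,0)=\Gamma(x)$ with $x=a^2$. The $j$-th derivative of $\Gamma$ at
$x=1$ is a Vassiliev invariant of order at most $j$. By a theorem of
A.~Kawauchi (\cite{Ka}), every $\Gamma\in\Z[x^{\pm1}]$ with $\Gamma(1)=1$ and
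$\Gamma'(1)=0$ comes from a knot. Since $n\geqslant2$, there is an integer $c$
that is not of the form $-\binom kn$ with $k\in\Z$. Choose a knot $K$ with
$\Gamma=1+c(x-1)^n$.

Suppose that a closed braid with at most $n$ strands has the same Vassiliev
invariants as $K$ up to order $n$. By the Morton--Franks--Williams inequality
(\cite{Mo}, \cite{FW}), its polynomial $\Gamma$ has the form $x^{-k}p(x)$,
where $k\in\Z$ and $p$ is a polynomial of degree less than $n$. Thus
$$p(x)\equiv x^k+c(x-1)^n\pmod{(x-1)^{n+1}}.$$
Comparing the coefficients of $(x-1)^n$ gives $\binom kn+c=0$, a contradiction.
\end{proof}

\begin{remarks}\quad
\begin{enumerate}
\item For $n\geqslant2$, the links $Q$ in theorem~\ref{main} cannot in general
be positive, let alone closures of positive braids. Indeed, positive knots have
non-negative Casson invariant (\cite{Cr}). Nor can they have unknotting number
one, as the knots in \cite{Ba} do. The unknotting number of a strongly
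quasipositive knot is at least its genus, and for $n\geqslant4$ the coefficient
of $z^4$ in the Conway polynomial can force the genus to be at least two.

\item If conditions (ii) and (iii) are weakened to strong quasipositivity, one
can preserve the Seifert form as well. Let $\Sigma$ be any Seifert surface of
$L$. Borodzik and Feller (\cite{BF}) show that $\Sigma$ becomes quasipositive
when an arbitrary non-trivial strongly quasipositive knot is tied, with framing
zero, into certain bands. By theorem~\ref{main}, this knot can be chosen
$C_{n+1}$-trivial. The operation then preserves the homeomorphism type of
$\Sigma$, its Seifert form, and the $C_{n+1}$-class of its boundary.

\item We have not determined the least possible value of $m_0$ in
theorems~\ref{main} and~\ref{braid}. Theorem~\ref{sharp} shows that
$m_0(n,1)\geqslant n+1$ for $n\geqslant2$, whereas our proof needs far more
strands. It remains open whether $m_0(n,1)$ can be chosen to grow linearly
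in~$n$.
\end{enumerate}
\end{remarks}

\bigskip
\begin{thebibliography}{99}
\bibitem{Ba}
S.~Baader: \emph{A note on Vassiliev invariants of quasipositive knots},
arXiv:math/0412453; published as \emph{Vassiliev invariants of quasipositive
knots}, Compositio Math. $\mathbf{142}$ (2006), 1343--1350.

\bibitem{Ban}
I.~Banfield: \emph{Almost all strongly quasipositive braid closures are
fibered}, J.~Knot Theory Ramifications $\mathbf{31}$ (2022).

\bibitem{BT}
B.~Bode, P.~Tru\"ol: \emph{On $\mathcal T$-positive links}, arXiv:2605.10502.

\bibitem{BF}
M.~Borodzik, P.~Feller: \emph{Up to topological concordance links are strongly
quasipositive}, J.~Math. Pures Appl. $\mathbf{132}$ (2019), 273--279.

\bibitem{Cr}
P.~R.~Cromwell: \emph{Homogeneous links}, J.~London Math. Soc. $\mathbf{39}$
(1989), 535--552.

\bibitem{CW}
M.~Cumplido, B.~Wiest: \emph{A positive proportion of elements of mapping class
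groups is pseudo-Anosov}, Bull. London Math. Soc. $\mathbf{50}$ (2018),
390--394.

\bibitem{Du}
B.~Dular: \emph{Primitive Feynman diagrams and the rational Goussarov--Habiro
Lie algebra of string links}, arXiv:2406.01093.

\bibitem{FH}
P.~Feller, D.~Hubbard: \emph{Braids with as many full twists as strands realize
the braid index}, J.~Topol. $\mathbf{12}$ (2019), 1069--1092.

\bibitem{FW}
J.~Franks, R.~F.~Williams: \emph{Braids and the Jones polynomial}, Trans. Amer.
Math. Soc. $\mathbf{303}$ (1987), 97--108.

\bibitem{Go}
M.~Goussarov: \emph{Variations of knotted graphs. The geometric technique of
$n$-equivalence}, St.~Petersburg Math.~J. $\mathbf{12}$ (2001), 569--604.

\bibitem{Ha}
K.~Habiro: \emph{Claspers and finite type invariants of links}, Geom. Topol.
$\mathbf{4}$ (2000), 1--83.

\bibitem{IK}
T.~Ito, K.~Kawamuro: \emph{Essential open book foliations and fractional Dehn
twist coefficient}, Geom. Dedicata $\mathbf{187}$ (2017), 17--67.

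\bibitem{Iv}
N.~V.~Ivanov: \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math.
Monogr. $\mathbf{115}$, Amer. Math. Soc. (1992).

\bibitem{Ka}
A.~Kawauchi: \emph{Almost identical link imitations and the skein polynomial},
Knots~90 (Osaka, 1990), de Gruyter (1992), 465--476.

\bibitem{Ma}
G.~Massuyeau: \emph{Finite-type invariants of 3-manifolds and the dimension
subgroup problem}, J.~London Math. Soc. $\mathbf{75}$ (2007), 791--811.

\bibitem{MM}
H.~Masur, Y.~Minsky: \emph{Geometry of the complex of curves I: hyperbolicity},
Invent. Math. $\mathbf{138}$ (1999), 103--149.

\bibitem{Mo}
H.~R.~Morton: \emph{Seifert circles and knot polynomials}, Math. Proc.
Cambridge Philos. Soc. $\mathbf{99}$ (1986), 107--109.

\bibitem{O}
Y.~Ohyama: \emph{Web diagrams and realization of Vassiliev invariants by
knots}, J.~Knot Theory Ramifications $\mathbf{9}$ (2000), 693--701.

\bibitem{Ru1}
L.~Rudolph: \emph{Constructions of quasipositive knots and links. I}, Monogr.
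Enseign. Math. $\mathbf{31}$ (1983), 233--245.

\bibitem{Ru2}
L.~Rudolph: \emph{Quasipositive annuli (Constructions of quasipositive knots
and links. IV)}, J.~Knot Theory Ramifications $\mathbf{1}$ (1992), 451--466.

\bibitem{Ru3}
L.~Rudolph: \emph{Hopf plumbing, arborescent Seifert surfaces, baskets,
espaliers, and homogeneous braids}, Topology Appl. $\mathbf{116}$ (2001),
255--277.

\bibitem{Se}
D.~Segal: \emph{Words: notes on verbal width in groups}, London Math. Soc.
Lecture Note Ser. $\mathbf{361}$, Cambridge Univ. Press (2009).

\bibitem{Sta}
T.~Stanford: \emph{Vassiliev invariants and knots modulo pure braid subgroups},
arXiv:math/9805092.

\bibitem{St}
A.~Stoimenow: \emph{Vassiliev invariants and rational knots of unknotting
number one}, Topology $\mathbf{42}$ (2003), 227--241.

\bibitem{Tr}
R.~Trapp: \emph{Twist sequences and Vassiliev invariants}, J.~Knot Theory
Ramifications $\mathbf{3}$ (1994), 391--405.
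\end{thebibliography}
\end{document}
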